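# Exact energy-speed-accuracy trade-offs for controllers of finite depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimal transport bounds the dissipation needed to bring a diffusing system near a target distribution, but the bound is the same for every controller, however weak. We determine the minimum dissipation when the control potential has a finite depth $\Delta$ and is otherwise arbitrary. For every target, duration and uncontrolled force, this minimum is the value of a convex transport problem with two coupled phases, and travelling ratchets approach it. For fast driving, it exceeds the known energy-speed-accuracy bound by exactly the factor $\coth^2(\Delta/2k_BT)$. The known bound is recovered for infinitely deep potentials, while for shallow ones the cost is set by a Schrödinger bridge. Finite depth also makes accuracy costly in itself: localizing a particle to relative error $\epsilon$ dissipates at least a multiple of $\log(1/\epsilon)$, however long the protocol lasts.

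## I. Introduction

The second law allows a change of state to be free of dissipation only if it takes forever. For overdamped dynamics, the price of finishing sooner is geometric: Aurell *et al.* [1] showed that entropy production times duration is at least the squared Wasserstein distance between the endpoints. This observation underlies a family of thermodynamic speed limits [2,3]. Klinger and Rotskoff [4] extended it to protocols that miss their target, obtaining an energy-speed-accuracy (ESA) bound.

The ESA bound describes an imperfect outcome, but contains no property of the device responsible for it. It is tight when arbitrary forces are available, and it then assigns a bounded cost to arbitrarily high accuracy. Work on restricted devices has treated traps of bounded stiffness [5], parametric families of potentials [6], constrained sets of energy functions [7] and, recently, fast erasure with linear and quadratic controls [8]. Here we address a different and very common restriction. The power of a laser, or the voltage across a set of electrodes, limits the *depth* of the landscape that can be applied.

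Limited depth does not limit the force, because a shallow potential with a short period can be steep. Set in motion, such a potential carries particles over any distance, as is well known from the theory of ratchets [9–11]. The particles slip backward over the barriers, however, and this dissipates energy. To our knowledge, the least possible cost of this slip, over all protocols, has not been determined.

In this article, we determine it. We first derive an explicit ESA bound, Eq. (9), in which the depth multiplies the transport cost by a universal factor. We then give the exact minimum dissipation, Eq. (14), and use it to show that the factor cannot be improved. The same formula yields the cost of very weak control and the logarithmic cost of very accurate control.

## II. Optimal transport and dissipation at finite depth

We consider coordinates $x$ in a periodic box $\Omega$ of side $L$ in $d$ dimensions, evolving for a time $\tau$ according to

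$$dX_t=[f(X_t)-\nabla V(X_t,t)]\,dt+\sqrt2\,dB_t. \tag{1}$$

The mobility and $k_BT=\beta^{-1}$ are set to one, and $B_t$ is a Wiener process. The smooth force $f$ collects everything the operator cannot change, including interactions and nonconservative forces. We write $F=\max|f|$. The initial density $\rho_0$ is smooth and positive. The target $\rho_*$ is any other probability measure, and $W=\mathcal W_2(\rho_0,\rho_*)$ is the quadratic Wasserstein distance between them.

The density obeys $\partial_t\rho+\nabla\cdot J=0$ with $J=\rho v$. The mean local velocity $v$ and the total entropy production $\Sigma$ are

$$v=f-\nabla V-\nabla\log\rho,\qquad \Sigma=\int_0^\tau\sigma\,dt,\qquad \sigma=\langle|v|^2\rangle, \tag{2}$$

where brackets denote an average over $\rho_t$. For $0<\epsilon<1$, we call the final density $\epsilon$-accurate if $\mathcal W_2(\rho_\tau,\rho_*)<\epsilon W$. It is then at least $(1-\epsilon)W$ away from $\rho_0$, and the ESA bound of Ref. [4] reads

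$$\tau\Sigma\ge(1-\epsilon)^2W^2. \tag{3}$$

A *protocol of depth* $\Delta$ is any smooth function $V(x,t)$ with $0<V<\Delta$. Its initial value is free, so it may begin with a quench. We seek

$$\Sigma_\Delta(\epsilon,\tau)=\inf\{\Sigma:\ V\text{ has depth }\Delta,\ \rho_\tau\text{ is }\epsilon\text{-accurate}\}, \tag{4}$$

and we abbreviate $q=e^\Delta$ and $\kappa=\tanh(\Delta/2)=(q-1)/(q+1)$.

Our starting point is the usual integrating factor for the Fokker-Planck current [11],

$$e^VJ=e^V\rho f-\nabla(e^V\rho). \tag{5}$$

Because the depth is finite, this factor cannot be far from a constant. The rescaled weight $a=2e^V/(1+q)$ satisfies $|1-a|<\kappa$, and Eq. (5) becomes

$$J=(1-a)J+a\rho f-\nabla(a\rho). \tag{6}$$

It follows that $\rho_t$ also solves the Fokker-Planck equation of the auxiliary Itô process

$$dY_t=[(1-a)v+af]\,dt+\sqrt{2a}\,dB_t,\qquad Y_0\sim\rho_0. \tag{7}$$

The coefficients are smooth, so $Y_t$ has law $\rho_t$ at every time. In this representation, only a fraction $\kappa$ of the dissipative velocity acts as a drift.

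The pair $(Y_0,Y_\tau)$ is a coupling of $\rho_0$ and $\rho_\tau$. We bound the root mean square of each of the three contributions to the unwrapped displacement, using $a<2$, the Cauchy-Schwarz inequality and the Itô isometry. This gives

$$\mathcal W_2(\rho_0,\rho_\tau)\le\kappa\sqrt{\tau\Sigma}+2F\tau+2\sqrt{d\tau}. \tag{8}$$

With the temperature restored, every $\epsilon$-accurate protocol of depth $\Delta$ therefore obeys

$$\boxed{\ \tau\Sigma\ \ge\ \beta\coth^2\!\Big(\frac{\beta\Delta}{2}\Big)\Big[(1-\epsilon)W-2F\tau-2\sqrt{d\tau/\beta}\Big]_+^2\ } \tag{9}$$

where $[y]_+=\max(y,0)$. This is our first main result. The subtracted terms account for the distance that uncontrolled forces and diffusion can cover on their own. When they are small, Eq. (9) exceeds Eq. (3) by a factor of about $1.7$ at a depth of $2k_BT$ and $4.7$ at a depth of $k_BT$. The factor diverges as $4/(\beta\Delta)^2$ for shallow potentials and approaches one exponentially for deep ones.

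The enhancement survives in many-body systems. Suppose that $N$ particles are driven by one-body fields, $V=\sum_nV_n(x_n,t)$ with $0<V_n<\Delta$. For the coordinates of particle $n$, Eq. (6) holds with $a_n=2e^{V_n}/(1+q)$. The same argument then gives Eq. (9) with the *single-particle* depth $\Delta$, whatever interactions $f$ contains.

Two examples require no subtracted terms. First, take a free particle in $\mathbb R^d$ and a point target. Appendix A shows that

$$\Sigma\ \ge\ \coth^2\!\Big(\frac\Delta2\Big)\left[\frac{(1-\epsilon)^2W^2}{\tau}+\frac{4d}{e^\Delta+1}\log\frac1\epsilon\right]. \tag{10}$$

This is strictly stronger than Eq. (3) for all parameter values. Unlike Eq. (3), it diverges as $\epsilon\to0$ and remains positive as $\tau\to\infty$.

Second, take $f=0$ in the periodic box. Integrating Eq. (6) shows that the drift velocity $\bar v=\int J\,dx$ equals $\langle(1-a)v\rangle$, so that

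$$|\bar v|^2\le\tanh^2(\Delta/2)\,\sigma. \tag{11}$$

The ratio $|\bar v|^2/\sigma$ is the Stokes efficiency, which is known to be at most one [12,13]. In the short-wavelength limit, a travelling potential $V(x-ct)$ produces the classical drift $\bar v=c(1-1/Z)$ and dissipates at the rate $c\bar v$ [9,11]. Here $Z$ is the product of the period averages of $e^V$ and $e^{-V}$. For a symmetric square wave, $Z=\cosh^2(\Delta/2)$, and Eq. (11) becomes an equality. No potential of the same depth, however it is modulated, is more efficient.

## III. Optimal control with potentials of finite depth

### A. Minimum dissipation as a convex problem

The square wave suggests dividing the probability into a part $\rho_-$ at the bottom of the potential and a part $\rho_+$ at the top. For any protocol of depth $\Delta$, set

$$\rho_-=\frac{q-e^V}{q-1}\,\rho,\qquad \rho_+=\frac{e^V-1}{q-1}\,\rho,\qquad J_\pm=\rho_\pm v. \tag{12}$$

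Then $\rho_-+\rho_+=\rho$ and $\rho_-+q\rho_+=e^V\rho$. The continuity equation and Eq. (5) become *linear* constraints from which $V$ has disappeared:

$$\begin{aligned}&\partial_t(\rho_-+\rho_+)+\nabla\cdot(J_-+J_+)=0,\\ &J_-+qJ_+=zf-\nabla z,\qquad z\equiv\rho_-+q\rho_+.\end{aligned} \tag{13}$$

In Eq. (12) the two phases share one velocity. This restriction can be dropped without changing the optimum:

$$\boxed{\ \Sigma_\Delta(\epsilon,\tau)=\inf\int_0^\tau\!dt\int_\Omega dx\left[\frac{|J_-|^2}{\rho_-}+\frac{|J_+|^2}{\rho_+}\right]\ } \tag{14}$$

The infimum runs over all smooth $\rho_\pm>0$ and $J_\pm$ that satisfy Eq. (13), with total density $\rho_-+\rho_+$ equal to $\rho_0$ initially and $\epsilon$-accurate at time $\tau$. This is our second main result. It holds for every depth, duration, accuracy, dimension and uncontrolled force.

The substitution (12) makes the integrand equal to $\rho|v|^2$, which proves that no protocol dissipates less than the right-hand side. The converse is proved in Appendix B. There we realize any solution of Eq. (13), to arbitrary precision, by a single smooth potential made of fine travelling stripes. The construction adapts the laminates of optimal design [14,15] to a problem with a prescribed flow.

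Equation (14) is a convex problem. Its cost is jointly convex, its constraints are linear, and $\mathcal W_2^2(\cdot,\rho_*)$ is convex under mixing. Deleting the second constraint in Eq. (13) leaves the Benamou-Brenier problem [16], and hence the bound (3). That one constraint contains the entire effect of finite depth.

A change of variables makes the added cost explicit. Let $\rho=\rho_-+\rho_+$ and $\rho v=J_-+J_+$. Define

$$u=v+\nabla\log\rho-f,\qquad \Phi=\log(z/\rho).$$

Here $u$ is the force that an unrestricted controller would apply to generate this flow, and $0<\Phi<\Delta$. Conversely, any such pair $(u,\Phi)$ determines $\rho$, and then determines $\rho_\pm$ and $J_\pm$ through linear equations. With $v_\pm=J_\pm/\rho_\pm$, the second constraint gives

$$v_--v_+=\frac{z\rho\,(u+\nabla\Phi)}{(q-1)\rho_-\rho_+}.$$

The integrand of Eq. (14) equals $\rho|v|^2+(\rho_-\rho_+/\rho)|v_--v_+|^2$. Therefore

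$$\Sigma_\Delta=\inf_{u,\Phi}\int_0^\tau\left\langle|v|^2+\frac{|u+\nabla\Phi|^2}{(1-e^{-\Phi})(e^{\Delta-\Phi}-1)}\right\rangle dt, \tag{15}$$

where $u$ ranges over smooth forces that produce an $\epsilon$-accurate final state. The first term is the dissipation of the unrestricted controller. The second is a surcharge on the part of its force that the smooth landscape $\Phi$ does not supply, and that a ratchet must generate instead.

The denominator is largest, and equal to $\sinh^2(\Delta/2)$, when $e^{\Phi}=2q/(1+q)$. Choosing this constant $\Phi$ shows that every such force $u$ yields

$$\Sigma_\Delta\le\int_0^\tau\left\langle|v|^2+\frac{|u|^2}{\sinh^2(\Delta/2)}\right\rangle dt. \tag{16}$$

In particular, any force field designed for an ideal controller, conservative or not, can be emulated at any depth for a known price.

### B. Fast, shallow and accurate control

The minimum simplifies in several limits, which are proved in Appendices C and D. For fast driving,

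$$\lim_{\tau\to0}\tau\,\Sigma_\Delta=\coth^2(\Delta/2)\,(1-\epsilon)^2W^2. \tag{17}$$

The factor in Eq. (9) is thus optimal for *every* source, target and uncontrolled force.

At fixed duration, the deep and shallow limits are

$$\lim_{\Delta\to\infty}\Sigma_\Delta=\frac{(1-\epsilon)^2W^2}{\tau}, \tag{18}$$

$$\lim_{\Delta\to0}\Delta^2\,\Sigma_\Delta=4\,\mathcal S(\epsilon),\qquad \mathcal S(\epsilon)=\inf_u\int_0^\tau\langle|u|^2\rangle\,dt, \tag{19}$$

with $u$ ranging over the same forces as in Eq. (15). By Girsanov's theorem, $\frac14\int\langle|u|^2\rangle dt$ is the relative entropy of the controlled path measure with respect to the uncontrolled one. Its minimization is Schrödinger's bridge problem [17]. The depth of the potential therefore interpolates between optimal transport and the Schrödinger bridge.

Finally, consider a point target. At any fixed depth and duration, as $\epsilon\to0$,

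$$\max\left\{\frac{8d\,(q+1)}{(q-1)^2},\ \frac{d-2}{\sinh^2(\Delta/4)}\right\}-o(1)\ \le\ \frac{\Sigma_\Delta}{\log(1/\epsilon)}\ \le\ \frac{d}{\sinh^2(\Delta/4)}+o(1). \tag{20}$$

The logarithm in Eq. (10) is therefore the true order of the cost of accuracy. The ratio of the upper and lower coefficients tends to one both as $\Delta\to0$ and as $d\to\infty$. The first lower bound holds uniformly in $\tau$, so slow driving cannot remove this cost.

## IV. Conclusion

A single property of the controller, the depth of its potential, changes all three terms of the energy-speed-accuracy trade-off. The exact dissipation is the value of a convex problem. The cost of speed is multiplied by $\coth^2(\beta\Delta/2)$, and the cost of accuracy is unbounded. The bound of Ref. [4] is the infinite-depth limit of these results.

Some questions remain open. Our near-optimal protocols use increasingly fine patterns, so a device with limited spatial resolution obeys our lower bounds but need not reach them. We have only bracketed the coefficient in Eq. (20). For interacting particles driven by one-body fields, we have proved the lower bound (9), but not an exact formula.

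## Appendix A: Localization in free space

Let $f=0$, and place the target at the origin of $\mathbb R^d$. We assume that $\nabla V$ is bounded and that $\rho_0$ decays fast enough to integrate by parts.

Set $R^2=\langle|x|^2\rangle$, so that $R(0)=W$ and $R(\tau)<\epsilon W$. Equation (6) gives

$$R\dot R=\int x\cdot J\,dx=\langle(1-a)\,x\cdot v\rangle+d\langle a\rangle\ \ge\ -\kappa R\sqrt\sigma+d(1-\kappa).$$

Whenever $\dot R<0$, it follows that

$$\kappa^2\sigma\ge\dot R^2+2d(1-\kappa)\,|\dot R|/R.$$

Over the set of these times, the integral of $|\dot R|$ is at least $(1-\epsilon)W$, and the integral of $|\dot R|/R$ is at least $\log(1/\epsilon)$. Applying the Cauchy-Schwarz inequality to the first term and using $1-\kappa=2/(q+1)$ gives Eq. (10).

## Appendix B: Travelling ratchets approach the minimum

Fix smooth fields $\rho_\pm>0$ and $J_\pm$ that are admissible in Eq. (14). Write $\rho=\rho_-+\rho_+$ and $J=J_-+J_+$, and let $\mathcal L$ be the integrand of Eq. (14). For small $\delta$, we construct a protocol of depth $\Delta$ whose entropy production is $\iint\mathcal L+O(\sqrt\delta)$ and whose final density tends to $\rho_\tau$. All implied constants are independent of $\delta$.

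### 1. Local parameters

Define vector fields $c$ and $P$, and scalars $\theta$ and $h$, by

$$v_-=c+\frac Pz,\qquad v_+=c+\frac{qP}{z},\qquad \theta=\frac{\rho_-}{z},\qquad h=\frac{\theta+q(1-\theta)}{z}.$$

Note that $1-\theta=q\rho_+/z$. Direct substitution, with Eq. (13) for the third identity, gives

$$\begin{aligned}\rho&=\theta z+(1-\theta)z/q, & J&=\rho c+P,\\ f-\nabla\log z&=c+hP, & \mathcal L&=\rho|c|^2+2c\cdot P+h|P|^2.\end{aligned} \tag{B1}$$

These relations describe stripes of density $z$ and $z/q$, with volume fractions $\theta$ and $1-\theta$, moving at velocity $c$. The vector $P$ is the current that slips through them.

### 2. The protocol

Partition $\Omega\times[0,\tau]$ into boxes $Q$ with sides comparable to $\delta$. A subscript $Q$ denotes the value at the centre of a box.

Let $r_0$ be the 1-periodic step function equal to $z_Q$ on a fraction $\theta_Q$ of its period and to $z_Q/q$ on the rest. Let $r$ be obtained by mollifying

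$$\rho_Q+(1-K\delta)(r_0-\rho_Q)$$

on the scale $\delta$, where the constant $K$ is fixed below. With a bar denoting the period average,

$$\bar r=\rho_Q,\qquad \overline{1/r}=h_Q+O(\delta).$$

Let $G$ and $H$ be the periodic primitives, vanishing at zero, of $r-\rho_Q$ and $\overline{1/r}-1/r$. Both are $O(1)$.

Choose a smooth cutoff $0\le\chi\le1$ supported in the interior of $Q$, with first derivatives $O(\delta^{-2})$. We require $\chi=1$ on a concentric box that omits only a fraction $O(\delta)$ of the volume. Choose a unit vector $n$ with $P_Q=|P_Q|n$, and set

$$\ell=\delta^4,\qquad s=n\cdot(x-c_Qt)/\ell,\qquad \Psi=\ell\chi G(s)\,n.$$

In each box, define

$$\begin{aligned}\tilde\rho&=\rho+\nabla\cdot\Psi, & \tilde J&=J+c_Q\nabla\cdot\Psi-(\partial_t+c_Q\cdot\nabla)\Psi,\\ \mu&=\log z+\ell\chi|P_Q|H(s), & V&=\mu-\log\tilde\rho.\end{aligned} \tag{B2}$$

The cutoffs allow these fields to join smoothly across boxes. Moreover, $\partial_t\tilde\rho+\nabla\cdot\tilde J=0$ holds exactly, and $\tilde\rho=\rho$ at $t=0$ and $t=\tau$.

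Since $(\partial_t+c_Q\cdot\nabla)s=0$, we have, up to errors $O(\delta^2)$,

$$\begin{aligned}\tilde\rho&=\rho+\chi(r-\rho_Q),\\ \tilde J&=J+\chi(r-\rho_Q)c_Q,\\ \nabla\mu&=\nabla\log z+\chi P_Q\big(\overline{1/r}-1/r\big).\end{aligned} \tag{B3}$$

The depth constraint $0<V<\Delta$ is equivalent to $e^\mu/q<\tilde\rho<e^\mu$. To check it, note that

$$e^\mu=z_Q+O(\delta),\qquad \tilde\rho=\rho_Q+\chi(r-\rho_Q)+O(\delta),$$

with constants independent of $K$ as long as $K\delta\le1$. The quantity $\rho_Q+\chi(r-\rho_Q)$ lies between $z_Q/q$ and $z_Q$, at a distance of at least $K\delta m$ from both. Here $m>0$ is the minimum of $z-\rho$ and $\rho-z/q$ over $\Omega\times[0,\tau]$. A large fixed $K$ therefore ensures $0<V<\Delta$ for all small $\delta$.

### 3. The approximate flow

Let $\tilde v=\tilde J/\tilde\rho$, and define the residual $w=\tilde v-(f-\nabla\mu)$. By Eq. (B3), both are bounded uniformly in $\delta$.

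Where $\chi=1$, Eqs. (B1) and (B3) show that $\tilde v$ and $f-\nabla\mu$ each equal $c_Q+P_Q/r(s)+O(\delta)$. On that set, $w=O(\delta)$ and

$$\tilde\rho|\tilde v|^2=r|c_Q|^2+2c_Q\cdot P_Q+|P_Q|^2/r+O(\delta).$$

The period average of this expression is $\mathcal L_Q+O(\delta)$. Replacing the average over a box by the period average introduces an error $O(\ell/\delta)$, as one sees by integrating along the coordinate in which $n$ is largest. The remaining region has volume $O(\delta)$. Hence

$$\iint|w|^2=O(\delta),\qquad \iint\tilde\rho|\tilde v|^2=\iint\mathcal L+O(\delta). \tag{B4}$$

### 4. The true flow

Let $p$ be the actual density generated by $V$ from $\rho_0$. We compare it with $\tilde\rho$ by the relative entropy method [18].

Set $\eta=\log(p/\tilde\rho)$ and $D=\int p\,\eta\,dx$, so that $D(0)=0$. By Eq. (B2), the actual mean local velocity is $\tilde v-w-\nabla\eta$. The two continuity equations give

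$$\dot D=-\int p\,\nabla\eta\cdot(w+\nabla\eta)\le-\frac12\int p|\nabla\eta|^2+\frac12\int p|w|^2.$$

Because $w$ and $\tilde\rho$ are uniformly bounded, the variational inequality for relative entropy gives

$$\int p|w|^2\le D+\log\int\tilde\rho\,e^{|w|^2}\le D+C\int|w|^2.$$

Grönwall's lemma and Eq. (B4) now imply

$$\sup_tD+\iint p|\nabla\eta|^2+\iint p|w|^2=O(\delta).$$

By Pinsker's inequality, $\int|p-\tilde\rho|\,dx=O(\sqrt\delta)$ uniformly in time. Since $\tilde v$ is bounded,

$$\Sigma=\iint p\,|\tilde v-w-\nabla\eta|^2=\iint\mathcal L+O(\sqrt\delta).$$

The final density $p_\tau$ converges to $\rho_\tau$ in total variation, and hence in $\mathcal W_2$ on the bounded domain. It is therefore $\epsilon$-accurate for small $\delta$. This completes the proof of Eq. (14).

## Appendix C: Fast driving, deep potentials and shallow potentials

### 1. Proof of Eqs. (17) and (18)

The lower bounds follow from Eqs. (9) and (3), respectively.

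For the upper bounds, take a point on a geodesic from $\rho_0$ to $\rho_*$ just beyond the distance $(1-\epsilon)W$, and smooth it slightly. This gives a smooth, positive, $\epsilon$-accurate density whose distance $W'$ from $\rho_0$ is arbitrarily close to $(1-\epsilon)W$.

On a flat torus, the optimal map between smooth positive densities is a smooth diffeomorphism [19], so the displacement interpolation is smooth and positive. Traverse it at constant speed in time $\tau$. Then $\int\langle|v|^2\rangle dt=W'^2/\tau$, and $u-v=\nabla\log\rho-f$ is bounded by a constant $C$ independent of $\tau$ and $\Delta$. Equation (16) gives

$$\tau\Sigma_\Delta\le W'^2+\frac{(W'+C\tau)^2}{\sinh^2(\Delta/2)}.$$

Let $\tau\to0$ or $\Delta\to\infty$, and then let $W'\to(1-\epsilon)W$. The identity $1+\sinh^{-2}=\coth^2$ completes the proof.

### 2. Proof of Eq. (19)

Multiplying Eq. (16) by $\Delta^2$ at fixed $u$ shows that $\limsup_{\Delta\to0}\Delta^2\Sigma_\Delta\le4\mathcal S(\epsilon)$.

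For the converse, take any $\epsilon$-accurate protocol of depth $\Delta$. Let $\mathcal G$ denote spatial convolution with a Gaussian of variance $2\kappa$ per coordinate, and set $\hat\rho=\mathcal G\rho$. By Eq. (6), $\hat\rho$ solves the Fokker-Planck equation with drift $f+u$, where

$$\hat\rho u=\mathcal G[(1-a)J]+\mathcal G[(a-1)\rho f]+\big(\mathcal G[\rho f]-f\hat\rho\big)-\nabla\mathcal G[(a-1)\rho].$$

Apply the Cauchy-Schwarz inequality inside each convolution. In the norm of $L^2(\hat\rho\,dx\,dt)$, the four contributions to $u$ are at most

$$\kappa\sqrt\Sigma,\qquad \kappa F\sqrt\tau,\qquad \mathrm{Lip}(f)\sqrt{2d\kappa\tau},\qquad \sqrt{d\kappa\tau/2}.$$

Now apply the same force $u$ to the initial density $\rho_0$ instead of $\hat\rho_0$. Since $\rho_0/\hat\rho_0=1+O(\kappa)$ uniformly, the comparison principle shows that the resulting density is $[1+O(\kappa)]\hat\rho_t$ at all times. Its final state is within $O(\sqrt\kappa)$ of $\rho_\tau$ in $\mathcal W_2$. For a constant $C$ independent of the protocol, we obtain

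$$\mathcal S(\epsilon+C\sqrt\kappa)\le(1+C\kappa)\big(\kappa\sqrt{\Sigma_\Delta}+C\sqrt\kappa\big)^2.$$

The function $\mathcal S$ is finite. It is also convex in $\epsilon^2$, because two controlled flows can be mixed linearly in the variables $(\rho,\rho u)$. It is therefore continuous on $(0,1)$. Letting $\Delta\to0$, with $\kappa\sim\Delta/2$, proves Eq. (19).

## Appendix D: The cost of accuracy

We prove Eq. (20). The target is at the origin of the periodic box, and $|x|$ is the distance to it. Fix $0<\lambda<1$.

### 1. A lower bound uniform in the duration

With $\omega=2\pi/L$, let $\psi=\sum_k(1-\cos\omega x_k)/\omega^2$. Then

$$2\psi\le|x|^2,\qquad |\nabla\psi|^2\le2\psi,\qquad \nabla^2\psi=d-\omega^2\psi.$$

Set $R^2=2\langle\psi\rangle$, so that $R(\tau)<\epsilon W$. As in Appendix A, Eq. (6) gives

$$R\dot R\ge-\kappa R\sqrt\sigma+d(1-\kappa)-2FR-\omega^2R^2.$$

Choose $0<R_1<R(0)$ so that $2FR_1+\omega^2R_1^2\le(1-\lambda)d(1-\kappa)$. Whenever $R\le R_1$, we then have $\kappa\sqrt\sigma\ge-\dot R+\lambda d(1-\kappa)/R$, and hence

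$$\kappa^2\sigma\ge-4\lambda d(1-\kappa)\,\dot R/R.$$

For $\epsilon W<R_1$, integrate from the last time at which $R=R_1$:

$$\Sigma\ge\lambda\,\frac{8d(q+1)}{(q-1)^2}\log\frac{R_1}{\epsilon W}.$$

Since $R_1$ is independent of $\tau$ and $\lambda$ is arbitrary, this proves the first lower bound uniformly in $\tau$.

### 2. A lower bound for $d\ge3$

Take any smooth function $\phi(x)$ and vector field $\xi(x)$. Equation (5), together with $v\cdot y\le|v|^2+|y|^2/4$, gives

$$\frac{d}{dt}\langle\phi\rangle\le\sigma+\Big\langle\tfrac14|\nabla\phi-e^V\xi|^2+e^V(\nabla\cdot\xi+f\cdot\xi)\Big\rangle. \tag{D1}$$

We use the test field familiar from Hardy's inequality. With $\gamma=4(d-2)/(\sqrt q-1)^2$, take

$$\phi=-\tfrac12\lambda\gamma\sqrt q\,\log(|x|^2+\epsilon^2),\qquad \xi=-\frac{\lambda\gamma\,x}{|x|^2+\epsilon^2}.$$

Multiply both by a fixed smooth cutoff that equals one near the origin and is supported in $|x|<L/2$.

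Write $y=|x|/(|x|^2+\epsilon^2)$. Where the cutoff equals one, $\nabla\cdot\xi\le-\lambda\gamma(d-2)y^2$. In addition,

$$(\sqrt q-A)^2\le A(\sqrt q-1)^2\qquad\text{for }1\le A\le q,$$

because the difference is convex in $A$ and vanishes at both endpoints. Taking $A=e^V$, the quantity averaged in Eq. (D1) is at most

$$e^V\lambda\gamma\big[Fy-(1-\lambda)(d-2)y^2\big].$$

This is bounded above independently of $\epsilon$. Away from the origin, every term is bounded as well. Integrating Eq. (D1) gives $\Sigma\ge\langle\phi\rangle_\tau-\langle\phi\rangle_0-O(1)$.

Because $\rho_0$ is bounded, $\langle\phi\rangle_0=O(1)$. Jensen's inequality and the accuracy constraint give $\langle\phi\rangle_\tau\ge\lambda\gamma\sqrt q\log(1/\epsilon)-O(1)$. Finally, $\gamma\sqrt q=(d-2)/\sinh^2(\Delta/4)$, and letting $\lambda\to1$ proves the second lower bound. For $d\le2$ that bound is trivial.

### 3. The upper bound

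Let $g_s$ be the periodic heat kernel, with variance $2s$ per coordinate before wrapping. Wrapping cannot increase the Fisher information, so $\int g_s|\nabla\log g_s|^2\le d/2s$. For a constant $k>0$, set

$$s(t)=\frac{\epsilon^2W^2}{4d}+k(\tau-t).$$

Choose a smooth function $0\le\zeta(t)\le1$ with $\zeta(0)=1$ and $\zeta=0$ for $t\ge\tau/2$. Consider the flow

$$\begin{aligned}\rho&=\zeta\rho_0+(1-\zeta)g_{s(t)},\\ J&=(1-\zeta)k\nabla g_{s(t)}+\dot\zeta\,\nabla(\nabla^2)^{-1}(g_{s(t)}-\rho_0).\end{aligned}$$

It satisfies the continuity equation and ends in an $\epsilon$-accurate state. On $[0,\tau/2]$ we have $s\ge k\tau/2$, so this interval contributes $O(1)$ to Eq. (16), uniformly in $\epsilon$.

On $[\tau/2,\tau]$, we have $v=k\nabla\log\rho$ and $u=(1+k)\nabla\log\rho-f$. The terms containing $f$ are bounded, since $\langle f\cdot\nabla\log\rho\rangle=-\langle\nabla\cdot f\rangle$. Integrating the Fisher information bound over time gives

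$$\Sigma_\Delta\le\frac dk\left[k^2+\frac{(1+k)^2}{\sinh^2(\Delta/2)}\right]\log\frac1\epsilon+O(1).$$

The coefficient is smallest at $k=1/\cosh(\Delta/2)$, where it equals $d/\sinh^2(\Delta/4)$. This completes the proof of Eq. (20).
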